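\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}

\numberwithin{equation}{section}

\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\BMOA}{\mathrm{BMOA}}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Zeros and growth of solutions]
{Elementary estimates for zeros and growth of solutions of linear differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hardy space, linear differential equation, separation of zeros}
\subjclass[2020]{Primary 34M10, 30H10}

\begin{abstract}
This note gives a short proof of the theorem of Gr\"ohn, Huusko and R\"atty\"a on the
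separation of zeros of maximal multiplicity of solutions of linear differential equations
in the unit disc. The proof consists of one telescoping differential inequality and
Jensen's formula. It works for every order and gives explicit separation constants.
Their coefficient conditions for solutions in $H^\infty$ and $\BMOA$, and their
Hardy-Stein-Spencer inequalities for higher derivatives, are also proved directly.
\end{abstract}

\maketitle


\section{Introduction}

If the analytic coefficients of
\begin{equation} \label{eq:dek}
  f^{(k)}+A_{k-1}f^{(k-1)}+\dotsb+A_1f'+A_0f=0, \quad k\geq 2,
\end{equation}
grow slowly in the unit disc $\D$, then the zeros of non-trivial solutions are expected
to be sparse. For the second order equation
\begin{equation} \label{eq:de2}
  f''+Af=0
\end{equation}
this principle goes back to Nehari \cite{N:1949} and Schwarz \cite{S:1955}. The latter
proved that zeros are hyperbolically separated when $|A(z)|(1-|z|^2)^2$ is bounded.
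Gr\"ohn, Nicolau and R\"atty\"a \cite[Theorem~1]{GNR:2018} obtained uniform separation
from a Carleson measure condition, which was later weakened by Gr\"ohn and Nicolau
\cite{GN:2015}. Early work on higher order equations concerns disconjugacy; see Kim
\cite{K:1969} and Lavie \cite{L:1970}.

The leading result of Gr\"ohn, Huusko and R\"atty\"a \cite[Theorem~1]{GHR:2018} extends
both separation theorems to two-fold zeros in the third order case. Their proof, the only
one known to us, follows the plan of \cite{GNR:2018}: move a zero to the origin by an
automorphism $\vp$ of $\D$, bound $f\circ\vp$, and apply Jensen's formula. Most of the
work lies in the second step. One computes the equation satisfied by $f\circ\vp$, extracts
a growth estimate from the proofs of Heittokangas, Korhonen and R\"atty\"a
\cite{HKR:2004}, and bounds the new coefficients together with their derivatives.
A lemma on partitions of sequences completes the argument.

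We keep the automorphism and Jensen's formula, and replace everything else by
differentiating a single weighted sum of $|f|,\dotsc,|f^{(k-1)}|$ along hyperbolic
geodesics. Estimates of Gronwall type are standard in this subject \cite{HKR:2004}. The
saving comes from the choice of weights, which makes the derivative telescope as it does
in the classical proof of Taylor's formula. Neither the equation for $f\circ\vp$ nor any
derivative of a coefficient appears, no growth theorem is quoted, and no sequence has to
be partitioned.


\section{Main results}

We write $\HH(\D)$ for the analytic functions in $\D$, $\T$ for the unit circle, and $m$
for area measure divided by $\pi$. For $a\in\D$, put
$\vp_a(z)=(a-z)/(1-\overline{a}z)$. A set $\ZZ\subset\D$ is separated if $|\vp_a(b)|$ is
bounded away from zero for distinct $a,b\in\ZZ$. It is uniformly separated if
$\prod_{b\in\ZZ\setminus\{a\}}|\vp_a(b)|$ is bounded away from zero for $a\in\ZZ$.

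By the uniqueness theorem, a non-trivial solution of \eqref{eq:dek} and its first $k-1$
derivatives have no common zero. Thus $k-1$ is the largest possible multiplicity.

\begin{theorem} \label{th:zeros}
Let $A_0,\dotsc,A_{k-1}\in\HH(\D)$, and let $\ZZ$ be the set of $(k-1)$-fold zeros of a
non-trivial solution $f$ of \eqref{eq:dek}.
\begin{itemize}
\item[\rm (i)] If
\begin{equation*}
  N=\sum_{j=0}^{k-1}\,\sup_{z\in\D}\,|A_j(z)|(1-|z|^2)^{k-j}<\infty,
\end{equation*}
then $\ZZ$ is separated, with $|\vp_a(b)|\geq 2^{-k-N}e^{-(k-1)\pi}$ for distinct
$a,b\in\ZZ$.

\item[\rm (ii)] If
\begin{equation*}
  K=\sum_{j=0}^{k-1}\,\sup_{a\in\D}\int_\D |A_j(z)|(1-|z|^2)^{k-2-j}
  \big(1-|\vp_a(z)|^2\big)\,dm(z)<\infty,
\end{equation*}
then $\ZZ$ is uniformly separated, with
$\prod_{b\in\ZZ\setminus\{a\}}|\vp_a(b)|\geq e^{-K-(k-1)\pi}$ for $a\in\ZZ$.
\end{itemize}
\end{theorem}

For $k=3$ the hypotheses are exactly those of \cite[Theorem~1]{GHR:2018}. The conclusion
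there is that the two-fold zeros form a finite union of separated, respectively uniformly
separated, sequences. Theorem~\ref{th:zeros} shows that one sequence suffices, or two if
zeros are repeated according to multiplicity. An extension to higher orders is mentioned
in \cite{GHR:2018} without details. The complete proof of Theorem~\ref{th:zeros}, which is
our principal aim, is in Section~\ref{sec:zeros}.

The remaining sections are independent of that proof. They treat the other three theorems
listed among the main results of \cite{GHR:2018}. Two of these concern the growth of
solutions of \eqref{eq:de2}. Let $\nm{g}_{\mathcal{K}}$ be the infimum of the total
variations of the complex Borel measures $\mu$ on $\T$ such that
$g(u)=\int_\T(1-\overline{x}u)^{-1}\,d\mu(x)$ in $\D$.

\begin{oldtheorem}[{\cite[Theorem~2]{GHR:2018}}] \label{th:bounded}
For $A\in\HH(\D)$, put
\begin{equation*}
  A_{r,z}(u)=\overline{\int_0^z\int_0^\zeta\frac{A(rw)}{1-\overline{u}w}\,dw\,d\zeta},
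  \quad u,z\in\D,\quad 0<r<1.
\end{equation*}
Every solution of \eqref{eq:de2} is bounded, provided that
$\limsup_{r\to1^-}\sup_{z\in\D}\nm{A_{r,z}}_{\mathcal{K}}<1$.
\end{oldtheorem}

\begin{oldtheorem}[{\cite[Theorem~3]{GHR:2018}}] \label{th:bmoa}
For $A\in\HH(\D)$, put
\begin{equation*}
  L=\sup_{a\in\D}\left(\log\frac{e}{1-|a|}\right)^2
  \int_\D|A(z)|^2(1-|z|^2)^2\big(1-|\vp_a(z)|^2\big)\,dm(z).
\end{equation*}
Every solution of \eqref{eq:de2} belongs to $\BMOA$, provided that $L$ is smaller than a
certain positive absolute constant.
\end{oldtheorem}

Both are proved in Section~\ref{sec:growth}. The original proof of
Theorem~\ref{th:bounded} is already brief, and we merely condense it. For
Theorem~\ref{th:bmoa}, a Neumann series removes two parts of the original argument: the
uniform estimate for dilatations of $A$, and the appeal to a theorem on Bloch solutions.

The last result is a higher order relative of the Hardy-Stein-Spencer formula
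\begin{equation} \label{eq:hss}
  \nm{f}_{H^p}^p=|f(0)|^p+\frac{p^2}{2}\int_\D|f|^{p-2}|f'|^2\,d\nu,
  \quad d\nu(z)=\log\frac{1}{|z|}\,dm(z),
\end{equation}
valid for $f\in\HH(\D)$ and $0<p<\infty$; see \cite[Theorem~3.1]{H:1994}. The notation
$X\lesssim Y$ stands for $X\leq CY$, where $C$ depends at most on $p$, $k$ and $\delta$.

\begin{oldtheorem}[{\cite[Theorem~4]{GHR:2018}}] \label{th:hardy}
For $f\in\HH(\D)$, $k\in\N$ and $0<p<\infty$, put
\begin{equation*}
  I(f)=\int_\D|f(z)|^{p-2}|f^{(k)}(z)|^2(1-|z|^2)^{2k-1}\,dm(z)
  +\sum_{j=0}^{k-1}|f^{(j)}(0)|^p.
\end{equation*}
\begin{itemize}
\item[\rm (i)] If $p\leq2$, then $\nm{f}_{H^p}^p\lesssim I(f)$.
\item[\rm (ii)] If $p\geq2$, then $I(f)\lesssim\nm{f}_{H^p}^p$.
\item[\rm (iii)] If $0<\delta\leq1$ and $f$ is univalent in
$\{w\in\D:|\vp_z(w)|<\delta\}$ for every $z\in\D$, then $I(f)\lesssim\nm{f}_{H^p}^p$.
\end{itemize}
\end{oldtheorem}

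In \cite{GHR:2018}, parts (i) and (ii) are deduced from the characterization of $H^p$ by
area functions of higher derivatives. The proof in Section~\ref{sec:hardy} does without
this characterization, and uses a second telescoping sum.


\section{Separation of zeros} \label{sec:zeros}

Let $M_1(s,g)$ denote the mean of $|g|$ over the circle $|z|=s$. We use the identities
\begin{equation} \label{eq:mobius}
  |\vp_a'(z)|(1-|z|^2)=1-|\vp_a(z)|^2,
  \qquad \frac{\vp_a''(z)}{\vp_a'(z)}=\frac{2\overline{a}}{1-\overline{a}z}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:zeros}]
Fix $a\in\ZZ$, write $\vp=\vp_a$, and set
\begin{equation*}
  v_j=(f^{(j)}\circ\vp)(\vp')^j,\qquad B_j=(A_j\circ\vp)(\vp')^{k-j},
  \qquad P=\vp''/\vp'.
\end{equation*}
The chain rule gives $v_j'=v_{j+1}+jPv_j$, while \eqref{eq:dek} reads
$v_k=-\sum_{j<k}B_jv_j$. For $\zeta\in\T$, consider
\begin{equation*}
  U(r)=\sum_{j=0}^{k-1}\frac{(1-r)^j}{j!}\,|v_j(r\zeta)|,\quad 0\leq r<1.
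\end{equation*}
This function is positive and locally Lipschitz. For almost every $r$, with $v_j$, $B_j$
and $P$ evaluated at $r\zeta$,
\begin{equation} \label{eq:key}
\begin{split}
  U'&\leq\sum_{j=0}^{k-1}\frac{(1-r)^j}{j!}\,|v_{j+1}|
     -\sum_{j=1}^{k-1}\frac{(1-r)^{j-1}}{(j-1)!}\,|v_j|+(k-1)|P|\,U\\
    &=\frac{(1-r)^{k-1}}{(k-1)!}\,|v_k|+(k-1)|P|\,U\\
    &\leq\Bigg(\sum_{j=0}^{k-1}|B_j|(1-r)^{k-1-j}+(k-1)|P|\Bigg)U.
\end{split}
\end{equation}

Since $a\in\ZZ$, we have $v_0(z)=f(\vp(z))=cz^{k-1}+\dotsb$ with $|c|=U(0)$. Hence
\begin{equation*}
  \log\frac{|v_0(r\zeta)|}{|c|}\leq\log\frac{U(r)}{U(0)}=\int_0^r\frac{U'(s)}{U(s)}\,ds.
\end{equation*}
Insert \eqref{eq:key} and average over $\zeta$. The Cauchy-Schwarz inequality and
Parseval's identity give $M_1(s,P)\leq2(1-s^2)^{-1/2}$, so that
$\int_0^1M_1(s,P)\,ds\leq\pi$. The function $v_0(z)/(cz^{k-1})$ equals $1$ at the origin
and vanishes at $\vp(b)$ for $b\in\ZZ\setminus\{a\}$. Jensen's formula therefore yields,
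for $0<r<1$,
\begin{equation} \label{eq:jensen}
  \sum_{b\in\ZZ\setminus\{a\}}\log^+\frac{r}{|\vp(b)|}
  \leq(k-1)\Big(\pi+\log\frac1r\Big)
  +\sum_{j=0}^{k-1}\int_0^rM_1(s,B_j)(1-s)^{k-1-j}\,ds.
\end{equation}

(i) By \eqref{eq:mobius}, $|B_j(z)|(1-|z|^2)^{k-j}=|A_j(w)|(1-|w|^2)^{k-j}$ for
$w=\vp(z)$. Thus the last sum in \eqref{eq:jensen} is at most $N\log\frac{1}{1-r}$. Taking
$r=1/2$ and keeping one term on the left, we obtain
$|\vp(b)|\geq2^{-k-N}e^{-(k-1)\pi}$.

(ii) Substitute $s=t^2$, use $M_1(t^2,B_j)\leq M_1(t,B_j)$, and then put $w=\vp(z)$:
\begin{align*}
  \int_0^1M_1(s,B_j)(1-s)^{k-1-j}\,ds
  &\leq\int_\D|B_j(z)|(1-|z|^2)^{k-1-j}\,dm(z)\\
  &=\int_\D|A_j(w)|(1-|w|^2)^{k-2-j}\big(1-|\vp(w)|^2\big)\,dm(w).
\end{align*}
Thus the last sum in \eqref{eq:jensen} is at most $K$. Letting $r\to1^-$, we obtain
$\prod_{b\in\ZZ\setminus\{a\}}|\vp(b)|\geq e^{-K-(k-1)\pi}$.
\end{proof}


\section{Solutions in $H^\infty$ and $\BMOA$} \label{sec:growth}

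Write $g_r(z)=g(rz)$ and, as in \cite{GHR:2018},
\begin{equation*}
  S_A(g)(z)=\int_0^z\int_0^\zeta g(w)A(w)\,dw\,d\zeta.
\end{equation*}
Then \eqref{eq:de2} is equivalent to $f+S_A(f)=f(0)+f'(0)z$.

\begin{proof}[Proof of Theorem~\ref{th:bounded}]
Let $\mu$ represent $A_{r,z}$. Comparing Taylor coefficients in $u$ shows that
$S_{A_r}(g)(z)=\int_\T g\,d\overline{\mu}$ for every monomial $g$, and hence for $g=f_r$.
By the hypothesis, there is $q<1$ such that
$\nm{S_{A_r}(f_r)}_{H^\infty}\leq q\nm{f_r}_{H^\infty}$ for all $r$ near $1$. If $f$ solves
\eqref{eq:de2}, then $f_r+r^2S_{A_r}(f_r)=f(0)+rf'(0)z$. Consequently
$(1-q)\nm{f_r}_{H^\infty}\leq|f(0)|+|f'(0)|$ for these $r$, and $f$ is bounded.
\end{proof}

The space $\BMOA$ is complete in the norm
$\nm{g}_*=|g(0)|+\sup_{a\in\D}\nm{g\circ\vp_a-g(a)}_{H^2}$. Put
$\kappa_a(z)=(1-|a|^2)^{1/2}/(1-\overline{a}z)$, so that $|\kappa_a|^2=|\vp_a'|$. We need
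three standard facts, which the original proof also uses. For $g\in\HH(\D)$ and a positive
measure $\mu$ on $\D$,
\begin{align}
  |g(a)|&\lesssim\nm{g}_*\log\frac{e}{1-|a|},\quad a\in\D,\label{eq:b1}\\
  \nm{g}_*^2&\lesssim|g(0)|^2+|g'(0)|^2
  +\sup_{a\in\D}\int_\D|g''\kappa_a|^2(1-|z|^2)^3\,dm,\label{eq:b2}\\
  \int_\D|g|^2\,d\mu&\lesssim\nm{g}_{H^2}^2\,\sup_{a\in\D}\int_\D|\kappa_a|^2\,d\mu.
  \label{eq:b3}
\end{align}
See \cite[Corollary~5.3]{G:2001}, \cite[Theorem~3.2]{R:2003} and Carleson's theorem
\cite[Theorem~9.3]{D:1970}, respectively. The splitting $g=(g-g(a))+g(a)$ below is taken
from \cite{GHR:2018,SZ:1999}. Solving the equation by a contraction is classical; for
Hardy spaces, compare \cite{C:2020}.

\begin{proof}[Proof of Theorem~\ref{th:bmoa}]
Let $d\mu=|A|^2(1-|z|^2)^3\,dm$, so that
$\int_\D|\kappa_a|^2\,d\mu\leq L\big(\log\frac{e}{1-|a|}\big)^{-2}\leq L$. For
$g\in\BMOA$, a change of variable gives
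$\nm{(g-g(a))\kappa_a}_{H^2}=\nm{g\circ\vp_a-g(a)}_{H^2}\leq\nm{g}_*$. Applying first
\eqref{eq:b2}, and then \eqref{eq:b3} and \eqref{eq:b1}, we find
\begin{equation*}
  \nm{S_A(g)}_*^2\lesssim\sup_{a\in\D}\left(\int_\D|(g-g(a))\kappa_a|^2\,d\mu
  +|g(a)|^2\int_\D|\kappa_a|^2\,d\mu\right)\lesssim L\nm{g}_*^2.
\end{equation*}
Let $f$ be a solution. If $L$ is small, then $\sum_{n\geq0}(-S_A)^n\big(f(0)+f'(0)z\big)$
converges in $\BMOA$. Its sum solves \eqref{eq:de2} with the initial values of $f$, and so
equals $f$.
\end{proof}


\section{Hardy spaces} \label{sec:hardy}

In part (i), the use of \eqref{eq:hss} with two exponents is modeled on Calder\'on's proof
of the area theorem \cite{C:1965}. For elementary arguments which combine \eqref{eq:hss}
with the radial maximal function, see Pavlovi\'c \cite{P:2013}. Part (ii) follows
Luecking's method of integrating a local inequality \cite{L:1988}. Part (iii) is
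essentially the argument of \cite{GHR:2018}.

\begin{proof}[Proof of Theorem~\ref{th:hardy}]
We may assume $f\not\equiv0$. By subharmonicity and Cauchy's estimates,
\begin{equation} \label{eq:cauchy}
  |f^{(j)}(z)|\lesssim\nm{f}_{H^p},\quad |z|\leq1/2,\quad 0\leq j\leq k.
\end{equation}
In particular, only the integral in $I(f)$ needs to be bounded in (ii) and (iii).

(i) A change of variable shows that $I(f_r)\leq I(f)$ for $0<r<1$. It is therefore enough
to prove $1\lesssim I(f)$ when $f$ is analytic in a neighborhood of $\overline{\D}$ and
$\nm{f}_{H^p}=1$. The function
\begin{equation*}
  M(z)=\max\Big\{1,\,\max_{0\leq s\leq1}|f(sz)|\Big\}
\end{equation*}
is Lipschitz on $\overline{\D}$ and non-decreasing along radii. Moreover, $\log M$ is
subharmonic, being a continuous supremum of subharmonic functions. Hence the outer
function $F$ with $|F|=M$ on $\T$ satisfies $|f|\leq M\leq|F|$ in $\D$. By the
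Hardy-Littlewood maximal theorem \cite[Theorem~1.9]{D:1970},
$\int_\T\sup_{s<1}|f(s\zeta)|^p\,|d\zeta|\lesssim\nm{f}_{H^p}^p$, and so
$\nm{F}_{H^p}\lesssim1$.

Write $f'/f=(fF)'/(fF)-F'/F$, and note that $|fF|^{p/2}\leq|F|^p$. Formula
\eqref{eq:hss}, applied to $fF$ with exponent $p/2$ and to $F$ with exponent $p$, gives
\begin{equation*}
  \int_\D|fF|^{p/2}\,|f'/f|^2\,d\nu
  \lesssim\nm{fF}_{H^{p/2}}^{p/2}+\nm{F}_{H^p}^p\lesssim1.
\end{equation*}
Where $|f|\leq\varepsilon M$ we have $|f|^p\leq\varepsilon^{p/2}|fF|^{p/2}$. For a small
$\varepsilon=\varepsilon(p)>0$, this set thus contributes at most $1/2$ to the right-hand
side of \eqref{eq:hss}. Elsewhere $|f|^{p-2}\leq\varepsilon^{p-2}W$, where $W=M^{p-2}$.
Put
\begin{equation*}
  E_j=(1-r)^{2j-1}|f^{(j)}(re^{i\theta})|^2,\qquad
  J_j=\int_0^{2\pi}\!\!\int_0^1W(re^{i\theta})\,E_j\,dr\,d\theta,\quad j\geq1.
\end{equation*}
Since $r\log(1/r)\leq1-r$, we have shown that
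\begin{equation} \label{eq:J1}
  1\lesssim|f(0)|^p+J_1.
\end{equation}

Differentiation with respect to $r$ gives
\begin{equation*}
  \big((1-r)E_j\big)'\leq-2jE_j+2\sqrt{E_jE_{j+1}}\leq E_{j+1}-E_j.
\end{equation*}
Therefore $V=(1-r)\sum_{j=1}^{k-1}E_j$ satisfies $V'\leq E_k-E_1$. As $W$ is
non-increasing in $r$, also $(WV)'\leq W(E_k-E_1)$ almost everywhere. Integrating, and
using $W\leq1$ and \eqref{eq:cauchy}, we get
\begin{equation*}
  J_1\leq J_k+2\pi\sum_{j=1}^{k-1}|f^{(j)}(0)|^2\lesssim J_k+I(f).
\end{equation*}
Split $J_k$ at $r=\eta$, where $0<\eta\leq1/2$. Use $W\leq1$ and \eqref{eq:cauchy} for
$r<\eta$, and $W\leq|f|^{p-2}$ for $r\geq\eta$, to obtain $J_k\lesssim\eta+I(f)/\eta$. Now
\eqref{eq:J1} becomes $1\lesssim\eta+I(f)/\eta$, and a small $\eta=\eta(p,k)$ proves (i).

(ii) If $g(u)=\sum_n c_nu^n$ and $p\geq2$, then
\begin{equation*}
  \nm{g}_{H^p}^p\geq\nm{g}_{H^2}^p\geq\big(|c_0|^2+|c_k|^2\big)^{p/2}
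  \geq|c_0|^p+|c_0|^{p-2}|c_k|^2.
\end{equation*}
Take $g(u)=f(z+\rho u)$ with $\rho=\rho(z)=(1-|z|)/2$. By \eqref{eq:hss} for $g$,
\begin{equation} \label{eq:local}
  |f(z)|^{p-2}|f^{(k)}(z)|^2\rho^{2k-1}
  \lesssim\int_\D|f(w)|^{p-2}|f'(w)|^2\,\frac1\rho\log^+\frac{\rho}{|w-z|}\,dm(w).
\end{equation}
If $|w-z|<\rho$, then $\rho<1-|w|<3\rho$. Hence
\begin{equation*}
  \int_\D\frac1\rho\log^+\frac{\rho}{|w-z|}\,dm(z)
  \leq\frac{3}{1-|w|}\int_\D\log^+\frac{1-|w|}{|w-z|}\,dm(z)=\frac32\,(1-|w|).
\end{equation*}
Since $1-|w|\leq\log(1/|w|)$, part (ii) follows by integrating \eqref{eq:local} in $z$ and
applying \eqref{eq:hss} to $f$.

(iii) The function $u\mapsto f\big(z+\delta(1-|z|)u\big)$ is univalent in $\D$.
Littlewood's bound $|c_k|\leq ek|c_1|$ for the Taylor coefficients of univalent functions
\cite[Chapter~1]{H:1994} gives $|f^{(k)}(z)|(1-|z|)^{k-1}\lesssim|f'(z)|$. The integral in
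$I(f)$ is then at most a constant multiple of the integral in \eqref{eq:hss}.
\end{proof}


\end{document}
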